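\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bc}{{\beta_c}}
\newcommand{\E}{\mathcal E}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The optimal infinite order energy functional]{The infinite order energy functional:\\ from optimal weights to\\ the sharp radius of analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K55, 35B65, 35Q30}
\keywords{Quadratic nonlinearity, energy functional, radius of analyticity, Navier--Stokes equations, QG equation, Keller--Segel equation}

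\begin{document}
\begin{abstract}
Biswas and Tadmor showed that for small solutions of dissipative equations with quadratic nonlinearity, the functional $\sum_n\alpha_nt^n\|(-\Delta)^{n\vt/2}u(t)\|^2_{\dot H^\bc}$ is non-increasing for some positive weights $\alpha_n$. We find the exact range of parameters in which this holds, and we give the weights in closed form. The resulting decay constants are asymptotically optimal as the data tend to zero, uniformly in $n$, for the Burgers, Navier--Stokes, quasi-geostrophic and Keller--Segel equations. The proof yields real solutions of these equations with a finite, asymptotically minimal radius of analyticity. In particular, the constants in the Herbst--Skibsted bounds on that radius are optimal for the incompressible Navier--Stokes equations, for both small and large times.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

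Let $\Lambda=(-\Delta)^{1/2}$ and $\vt>0$. Solutions of the linear equation $u_t+\Lambda^{2\vt}u=0$ satisfy\footnote{We write $u(x)=\int\widehat u(\xi)e^{ix\cdot\xi}d\xi$. The space $\dot H^s$ is defined on the Fourier side by $\|u\|_s^2=\int|\xi|^{2s}|\widehat u|^2d\xi$, and $(\cdot,\cdot)_s$ is its inner product. The spectrum of $u$ is the support of $\widehat u$. Constants $c,C>0$ depend only on the equation and on fixed exponents.}
\begin{equation}\label{linear}
\sum_{n\ge0}\frac{2^n}{n!}t^n\|u(t)\|_{s+n\vt}^2=\|u_0\|_s^2,\qquad
t^n\|u(t)\|^2_{s+n\vt}\le\Big(\frac n{2e}\Big)^n\|u_0\|_s^2,
\end{equation}
and the constant on the right is best possible. Our purpose is to find the sharp counterpart of \eqref{linear} for
\begin{equation}\label{eq}
u_t+\Lambda^{2\vt}u=B(u,u),\qquad B(u,v)=R(Su\otimes Tv),\qquad x\in\R^d .
\end{equation}
The matrix-valued Fourier multipliers $R,S,T$ preserve real functions. Their symbols are bounded on the unit sphere and homogeneous of degrees $\beta_R,\beta_S,\beta_T$. Throughout,
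\[
\kappa:=2\vt,\qquad \bc:=\beta_R+\beta_S+\beta_T+\frac d2-\kappa,
\]
so that $\dot H^\bc$ is invariant under the scaling of \eqref{eq}.

Biswas and Tadmor introduced the \emph{infinite order energy functional}
\begin{equation}\label{E}
\E(t)=\sum_{n\ge0}\alpha_nt^n\|u(t)\|^2_{\bc+n\vt},\qquad\alpha_0=1 .
\end{equation}
Their main result \cite[Theorem 3.1]{BT} provides, under several restrictions on $\vt$, weights $\alpha_n>0$ for which $\E$ is non-increasing when $\|u_0\|_\bc$ is small. The weights are defined recursively through Kato--Ponce constants, and their size is not estimated.

We show in Theorem \ref{thm:main} that one can take
\begin{equation}\label{alpha}
\alpha_n=\frac{(2\mu)^n}{n!\,\Gamma_n(\delta)},\qquad
\Gamma_n(\delta):=\max_{k=1,2,\dots}\delta^{2(k-1)}k^{(\kappa-1)n},
\end{equation}
whenever $\mu,\delta\in(0,1)$ and $C_0\|u_0\|_\bc\le(1-\mu)\delta$. The only condition on the parameters is
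\begin{equation}\label{range}
\beta_R+\max\{\beta_S,\beta_T\}<2\vt<2\beta_R+\beta_S+\beta_T+d .
\end{equation}
This condition is necessary for the class \eqref{eq} (Theorem \ref{thm:range}). The factor $\Gamma_n$ measures how much regularization is lost to the nonlinearity. We prove that this loss really occurs, for real solutions, in each of the four models considered in \cite{BT} (Theorem \ref{thm:sharp}).

The Gevrey method of Foias and Temam \cite{FT} already gives decay constants of the form $C^n(n!)^{\max\{1,\kappa\}}$ in many settings; see \cite{OT} for the Navier--Stokes equations and \cite{B,BB} for general classes. For the supercritical quasi-geostrophic equation, Li \cite{Li} reached any fraction $\mu<1$ of the linear Gevrey rate. For $\vt=1$, Herbst and Skibsted \cite{HS} found a logarithmic gain in the radius of analyticity, which was developed further in \cite{CGZ,LZ}. All these results bound the regularity from below. Bounds in the opposite direction are known for Burgers-type equations, through the Cole--Hopf formula \cite{HS}, and for modified fluid models \cite{CLNZ}. Herbst and Skibsted asked whether their bounds are optimal for the incompressible Navier--Stokes equations. Theorem \ref{thm:NS} shows that the constants in their bounds on the radius are.

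Section \ref{sec:2} explains the origin of \eqref{alpha} in one dimension. The general results are stated in Section \ref{sec:3} and applied to the Navier--Stokes equations in Section \ref{sec:4}. The proofs occupy Section \ref{sec:5}. Two auxiliary estimates of a standard kind are proved in the Appendix.

\section{Burgers' equation: a warm-up for the optimal weights}\label{sec:2}

For $0<\eps<1$ and $N>0$, the equation $u_t+(u^2)_x=u_{xx}$ has the complex solution
\[
u=-\partial_x\log\big(1-\eps e^{iNx-N^2t}\big)=iN\sum_{k\ge1}\eps^ke^{-kN^2t}e^{ikNx}.
\]
The $k$th harmonic is smaller than the first by a factor $\eps^{k-1}$, but it decays at the rate $kN^2$ instead of the linear rate $k^2N^2$. Its largest relative contribution to $t^n|\partial_x^nu|^2$ is
\[
\sup_{t>0}\ \eps^{2(k-1)}t^n(kN)^{2n}e^{-2kN^2t}=\Big(\frac n{2e}\Big)^n\eps^{2(k-1)}k^n .
\]
Maximizing in $k$ produces $\Gamma_n(\eps)$.

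The next lemma obtains such a cascade without an explicit formula. It uses positivity in Fourier space, in the spirit of Montgomery-Smith \cite{MS}. For the fluid equations it is essential that the interaction may vanish on the diagonal.

\begin{lemma}\label{lem:1d}
Let $\kappa>1$, $\tau\ge2$ and $h=1/\tau$. Let $m$ be continuous, with $m(p,q)\ge(p-q)^2/(p+q)^2$ for $p,q\ge1$. Define $g_1(t,\xi)=h^{-1}e^{-t\xi^\kappa}\mathbf 1_{[1,1+h]}(\xi)$ and
\[
g_k(t,\xi)=\sum_{i+j=k}\int_0^te^{-(t-s)\xi^\kappa}\int m(p,\xi-p)g_i(s,p)g_j(s,\xi-p)\,dp\,ds .
\]
Then $\int g_k(\tau,\xi)\,d\xi\ge(\tau^{-C}e^{-\tau})^k$ for all $k\ge1$, with $C=C(\kappa)$.
\end{lemma}

\begin{proof}
All the $g_k$ are nonnegative. Let $\omega=(1+h)^\kappa$, and let $I_k$ be the interval of length $h$ centered at $k(1+h/2)$. We claim that
\[
g_k(t,\xi)\ge A_ke^{-k\omega t}\qquad\text{for }\xi\in I_k,\quad t\ge1-1/k,
\]
where $A_1=1$ and $A_k=ch^3k^{-2-\kappa}A_iA_j$, with $i=\lfloor k/2\rfloor$, $j=\lceil k/2\rceil$ and a small $c=c(\kappa)$.

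This is clear for $k=1$. For $k\ge2$, keep only the term $(i,j)$. If $\xi\in I_k$, then $\xi\le2k$ and the interval $I_i\cap(\xi-I_j)$ has length at least $h/2$. The integral of $m(p,\xi-p)$ over this interval is therefore at least $h^3/(96k^2)$. Restrict the time integral to $0\le t-s\le(2k)^{-\kappa}$. There $e^{-(t-s)\xi^\kappa}\ge1/e$, and $s\ge1-\frac3{2k}\ge1-\frac1j\ge1-\frac1i$. The claim follows by induction.

Put $c'=c(2/9)^{2+\kappa}$ and $A_k'=c'h^3k^{-2-\kappa}A_k$. Since $ij\ge2k^2/9$, we have $A_k'\ge A_i'A_j'$. Hence $A_k\ge A_k'\ge(c'h^3)^k$. It remains to integrate over $I_k$ and use $\omega\tau\le\tau+C$.
\end{proof}

\section{Main results --- optimal weights on the optimal range}\label{sec:3}

By the solution of \eqref{eq} with small datum $u_0$ we mean the usual mild solution, which is the sum of the Picard series $u=\sum_{k\ge1}U_k[u_0]$,
\begin{equation}\label{picard}
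U_1=e^{-t\Lambda^\kappa}u_0,\qquad
U_k=\sum_{i+j=k}\int_0^te^{-(t-s)\Lambda^\kappa}B(U_i,U_j)(s)\,ds .
\end{equation}
Data may be complex unless they are said to be real. The radius of analyticity is $\rad f=\sup\{r\ge0:e^{r\Lambda}f\in\dot H^\bc\}$. For $\kappa>1$ we set
\[
\varrho(t,\delta):=\min_{y>0}\Big(\frac{\log(1/\delta)}y+ty^{\kappa-1}\Big)
=\kappa\,t^{1/\kappa}\Big(\frac{\log(1/\delta)}{\kappa-1}\Big)^{1-1/\kappa}.
\]

\begin{theorem}\label{thm:main}
Let $\vt>0$ satisfy \eqref{range}. There is a constant $C_0$, depending only on the equation, with the following property. If $\mu,\delta\in(0,1)$ and $C_0\|u_0\|_\bc\le(1-\mu)\delta$, then the solution is global, and the functional \eqref{E} with the weights \eqref{alpha} is non-increasing on $[0,\infty)$. Moreover,
\begin{equation}\label{decay}
t^n\|u(t)\|^2_{\bc+n\vt}\le\Big(\frac n{2e\mu}\Big)^n\Gamma_n(\delta)\|u_0\|_\bc^2,\qquad n\ge1,
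\end{equation}
and if $\vt>1/2$, then
\begin{equation}\label{gevrey}
\|e^{\varrho(\mu t,\delta)\Lambda}u(t)\|_\bc\le\delta^{-1}\|u_0\|_\bc .
\end{equation}
\end{theorem}

\begin{remark}
If $\vt\le1/2$, then $\Gamma_n=1$, and we recover the linear weights up to the factor $\mu^n$. If $\vt>1/2$, then $\Gamma_n(\delta)=1$ exactly when $n\le2\log_2(1/\delta)/(\kappa-1)$. For large $n$, $\alpha_n^{1/n}$ is of order $\mu(\log\frac1\delta)^{\kappa-1}n^{-\kappa}$.
\end{remark}

\begin{theorem}\label{thm:range}
Suppose that $\vt>0$ violates \eqref{range}, and let $B(u,v)=\Lambda^{\beta_R}(\Lambda^{\beta_S}u\,\Lambda^{\beta_T}v)$. There are real data, arbitrarily small in $\dot H^\bc$ and with $0\le\widehat u_0\in C_c^\infty(\R^d\setminus\{0\})$, such that $\|u(t)\|_\bc>\|u_0\|_\bc$ for all small $t>0$. Hence no nonnegative weights make $\E$ non-increasing.
\end{theorem}

Here all the $\widehat U_k$ are nonnegative, so their sum is defined with values in $[0,\infty]$. The proof also applies to any solution which satisfies the equation weakly at $t=0$.

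We now turn to the four models, each with dissipation $\Lambda^{2\vt}$. Next to each we record what \eqref{range} becomes.
\begin{itemize}
\item[(a)] Burgers, $d=1$: $B(u,u)=-(u^2)_x$, with $\frac12<\vt<\frac32$.
\item[(b)] Navier--Stokes, $d\ge2$: $B(u,u)=-\mathbb P\nabla\cdot(u\otimes u)$, with $\frac12<\vt<1+\frac d2$. Here $\mathbb P$ is the Leray projection, and all data are divergence free.
\item[(c)] Surface quasi-geostrophic, $d=2$: $B(u,u)=-\nabla\cdot(u\nabla^\perp\Lambda^{-1}u)$, with $\frac12<\vt<2$.
\item[(d)] Keller--Segel, $d\ge2$: $B(u,u)=\nabla\cdot(u\nabla\Delta^{-1}u)$, with $\frac12<\vt<\frac{d+1}2$.
\end{itemize}
For comparison, in (a)--(c) the hypotheses of \cite[Theorem 3.1]{BT} also require $\vt>\max\{\frac23,\frac{d+2}8\}$.

Define the best decay constants
\[
c_n(\eps):=\sup\Big\{\frac{t^n\|u(t)\|^2_{\bc+n\vt}}{\|u_0\|_\bc^2}:\ t>0,\ u_0\text{ real},\ 0<\|u_0\|_\bc\le\eps\Big\},
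\]
and write $L=\log(1/\eps)$ and $\eta=(\log L)/L$.

\begin{theorem}\label{thm:sharp}
Consider any of the models {\rm(a)--(d)}, and let $\eps$ be sufficiently small.
\begin{itemize}
\item[(i)] Uniformly in $n\ge1$,
\[
c_n(\eps)^{1/n}=\big(1+O(\eta)\big)\,\frac n{2e}\,\max_{k=1,2,\dots}\eps^{2(k-1)/n}k^{2\vt-1}.
\]
\item[(ii)] Let $\alpha_n$ be given by \eqref{alpha} with $\mu=1-1/L$ and $\delta=C_0L\eps$. If weights $\widetilde\alpha_n\ge0$, $\widetilde\alpha_0=1$, make \eqref{E} non-increasing for all real data with $\|u_0\|_\bc\le\eps$, then
\[
\widetilde\alpha_n\le e\sqrt n\,(1+C\eta)^n\alpha_n,\qquad n\ge1 .
\]
\item[(iii)] Uniformly in $t>0$,
\[
\inf\big\{\rad u(t):u_0\text{ real},\ \|u_0\|_\bc\le\eps\big\}=\big(1+O(\eta)\big)\varrho(t,\eps).
\]
This remains true if $u_0$ is required to have compact spectrum.
\end{itemize}
Parts {\rm(i)} and {\rm(ii)} also hold for every equation \eqref{eq} which satisfies \eqref{range} with $\vt\le1/2$.
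\end{theorem}

\begin{remark}
The factor $e\sqrt n$ in (ii) comes from Stirling's formula and is absent from the decay statement (i). For $\vt>1/2$, optimality cannot hold for every $B$, as $B=0$ shows. For $\vt\le1/2$, the four models lie outside \eqref{range}. By Theorem \ref{thm:range}, one must then use more than the orders of $R,S,T$, as is done in \cite{Li}; we do not treat that case.
\end{remark}

\section{Applications --- the Navier--Stokes radius of analyticity}\label{sec:4}

Consider the classical equations
\begin{equation}\label{NS}
u_t-\Delta u+\mathbb P\nabla\cdot(u\otimes u)=0,\qquad\nabla\cdot u=0,\qquad x\in\R^3 .
\end{equation}
By Theorem \ref{thm:sharp}, the least radius at time $t$, among real data of size at most $\eps$ in $\dot H^{1/2}$, is $(2+o(1))\sqrt{t\log(1/\eps)}$. For an individual strong solution, the following bounds are known:
\begin{align}
\liminf_{t\to0}\frac{\rad u(t)}{\sqrt{t|\log t|}}&\ge\sqrt{2\gamma-1}&&\text{if }u_0\in H^\gamma,\ \gamma>\tfrac12,\label{HS1}\\
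\lim_{t\to0}\frac{\rad u(t)}{\sqrt t}&=\infty&&\text{if }u_0\in H^{1/2},\label{HS2}\\
\liminf_{t\to\infty}\frac{\rad u(t)}{\sqrt{t\log t}}&\ge\sqrt{2\sigma+1}&&\text{if }\|u(t)\|_{L^2}=O(t^{-\sigma/2}),\ \sigma\ge0.\label{HS3}
\end{align}
They are due to Herbst and Skibsted \cite{HS}, except for \eqref{HS1} with $\gamma\ge3/2$, which is due to Li and Zhang \cite{LZ}.

\begin{theorem}\label{thm:NS}
The following hold for real solutions of \eqref{NS}.
\begin{itemize}
\item[(i)] For every $\gamma>1/2$, equality holds in \eqref{HS1} for a dense set of divergence free data in $H^\gamma$.
\item[(ii)] There is no rate in \eqref{HS2}: if $h(t)\to\infty$ as $t\to0$, then for some $u_0\in H^{1/2}$ we have $\liminf_{t\to0}\rad u(t)/(h(t)\sqrt t)=0$.
\item[(iii)] For every $\sigma\ge0$ there is a global strong solution, with $u_0\in\bigcap_sH^s$ and $\|u(t)\|_{L^2}=O(t^{-\sigma/2})$, for which equality holds in \eqref{HS3}.
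\end{itemize}
\end{theorem}

\begin{remark}
These questions appear in the remarks after Theorems 1.2 and 1.3 of the arXiv version of \cite{HS}. There, optimality in \eqref{HS3} is proved for the vector Burgers equation with $\sigma=5/2$, and it is left open for \eqref{NS}. Li and Zhang \cite{LZ} strengthened \eqref{HS1} by replacing $|\log t|$ with $|\log t|+\log|\log t|+K_t$, where $K_t\to\infty$. They also gave a solution-dependent rate in \eqref{HS2}. Theorem \ref{thm:NS} shows that any improvement of \eqref{HS1} must be of lower order, and that any rate in \eqref{HS2} must depend on the solution.
\end{remark}

\begin{remark}
Chen, Li, Nguyen and Zhang \cite{CLNZ} recently constructed, on the torus, solutions with finite radius for a Navier--Stokes-like model and for a sparsely projected quasi-geostrophic equation. In the latter case the data are trigonometric polynomials. Theorem \ref{thm:sharp}(iii) gives, on $\R^d$, band-limited data and a finite radius for the unmodified equations.
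\end{remark}

\section{Proofs of main results}\label{sec:5}

We use repeatedly the Catalan bound for nonnegative sequences:
\begin{equation}\label{catalan}
M_k\le A\sum_{i+j=k}M_iM_j\quad(k\ge2)\qquad\Longrightarrow\qquad M_k\le M_1(4AM_1)^{k-1}.
\end{equation}

\subsection{Monotonicity}
Let $\bar B(f,g)=C_B\Lambda^{\beta_R}(\Lambda^{\beta_S}f\,\Lambda^{\beta_T}g)$, where $C_B$ is chosen so that the symbol of $\bar B$ dominates the norm of the symbol of $B$. For $K\ge1$ and $0<\mu<1$, call a measurable weight $w(t,r)\ge1$ \emph{$(K,\mu)$-admissible} if
\begin{align}
&w(t,r)\le Kw(t,p)w(t,q)&&\text{for }r\le p+q,\label{W1}\\
&w(s,r)\le w(t,r)\le e^{\mu(t-s)r^\kappa}w(s,r)&&\text{for }0\le s\le t.\label{W2}
\end{align}
Put $\nu=1-\mu$, and let $W_k$ be the Picard terms of the scalar problem
\begin{equation}\label{majeq}
W_t+\nu\Lambda^\kappa W=\bar B(W,W),\qquad\widehat W(0,\xi)=w(0,|\xi|)|\widehat u_0(\xi)| .
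\end{equation}
Apply \eqref{W2} and then \eqref{W1} under the integral in \eqref{picard}. By induction,
\begin{equation}\label{maj}
w(t,|\xi|)\,|\widehat U_k(t,\xi)|\le K^{k-1}\widehat W_k(t,\xi).
\end{equation}
For exponential weights, this majorization is found in \cite{LR}.

\begin{lemma}\label{lem:w}
Assume \eqref{range}. There is $C_1$ such that, if $w$ is $(K,\mu)$-admissible and $C_1K\|w(0,\Lambda)u_0\|_\bc\le\nu$, then $\sum_kw(t,\Lambda)U_k(t)$ converges in $\dot H^\bc$, uniformly in $t$ and $u_0$. Moreover, $\|w(t,\Lambda)u(t)\|_\bc$ is non-increasing.
\end{lemma}

\begin{proof}
For $C_1$ large, \eqref{maj} and Lemma \ref{lem:bil}(ii) give geometric convergence. They also show that the function $v$ with $\widehat v=w|\widehat u|$ lies in $L^2(\R_+;\dot H^{\bc+\vt})$ and satisfies $K\|v(t)\|_\bc\le C\nu/C_1$. For almost every $\xi$, $\widehat v(\cdot,\xi)$ is locally absolutely continuous, and \eqref{W1}--\eqref{W2} give
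\[
\tfrac12\partial_t\widehat v^{\,2}+\nu|\xi|^\kappa\widehat v^{\,2}\le K\,\widehat{\bar B(v,v)}\,\widehat v .
\]
Multiply by $|\xi|^{2\bc}$, integrate, and use Lemma \ref{lem:bil}(i). For $s<t$ we obtain
\[
\|v(t)\|_\bc^2+2\int_s^t\big(\nu-CK\|v\|_\bc\big)\|v\|^2_{\bc+\vt}\,dt'\le\|v(s)\|_\bc^2 .
\]
The integrand is nonnegative if $C_1$ is large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $\Phi(z)=\sum\alpha_nz^n$ and $w(t,r)=\Phi(tr^\kappa)^{1/2}$. Then $w(0,r)=1$ and $\E(t)=\|w(t,\Lambda)u(t)\|_\bc^2$. By Lemma \ref{lem:w}, it suffices to show that $w$ is $(C/\delta,\mu)$-admissible.

Since $\Gamma_n$ is non-decreasing in $n$, we have $n\alpha_n\le2\mu\alpha_{n-1}$. Thus $0\le\Phi'\le2\mu\Phi$, which gives \eqref{W2}. If $\kappa\le1$, then $w=e^{\mu tr^\kappa}$, and \eqref{W1} holds with $K=1$.

Let $\kappa>1$ and $j+l=n\ge1$. Choose maximizers $k_1,k_2$ for $\Gamma_j,\Gamma_l$. The weighted arithmetic-geometric mean inequality gives $k_1^jk_2^l\le(k_1+k_2)^n(j/n)^j(l/n)^l$, with $0^0=1$. Testing $\Gamma_n$ with $k=k_1+k_2$, we find
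\[
\Gamma_j\Gamma_l\le\delta^{-2}\,\Gamma_n\big[(j/n)^j(l/n)^l\big]^{\kappa-1}.
\]
For $p,q>0$ and $x=p/(p+q)$, it follows that
\begin{equation}\label{binom}
\sum_{j+l=n}\alpha_j\alpha_lp^{\kappa j}q^{\kappa l}\ge\delta^2\alpha_n(p+q)^{\kappa n}\sum_{j+l=n}\binom njx^j(1-x)^le^{-(\kappa-1)H_j},
\end{equation}
where, by $\log y\le y-1$,
\[
H_j:=j\log\frac j{nx}+l\log\frac l{n(1-x)}\le\frac{(j-nx)^2}{nx(1-x)} .
\]
The last expression has mean one under the binomial distribution. By Jensen's inequality, the sum on the right of \eqref{binom} is at least $e^{1-\kappa}$. Multiplying by $t^n$ and summing gives
\[
\Phi\big(t(p+q)^\kappa\big)\le e^{\kappa-1}\delta^{-2}\,\Phi(tp^\kappa)\Phi(tq^\kappa).
\]
As $\Phi$ is increasing, this is \eqref{W1}. Hence $\E$ is non-increasing.

For the remaining estimates we use a second weight,
\[
w_*(t,r)=\min_{k=1,2,\dots}\delta^{1-k}\exp\big(\mu tr^\kappa k^{1-\kappa}\big).
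\]
It equals $w$ if $\kappa\le1$. If $\kappa>1$, it is $(1/\delta,\mu)$-admissible, because convexity gives
\[
(p+q)^\kappa(k_1+k_2)^{1-\kappa}\le p^\kappa k_1^{1-\kappa}+q^\kappa k_2^{1-\kappa}.
\]
Therefore $\|w_*(t,\Lambda)u(t)\|_\bc\le\|u_0\|_\bc$. Now \eqref{decay} and \eqref{gevrey} follow, respectively, from
\[
\sup_r\frac{(tr^\kappa)^n}{w_*(t,r)^2}=\Big(\frac n{2e\mu}\Big)^n\Gamma_n(\delta),\qquad w_*(t,r)\ge\delta\,e^{r\varrho(\mu t,\delta)} .
\]
For the last inequality, take $y=r/k$ in the definition of $\varrho$.
\end{proof}

Each $U_k$ is a homogeneous polynomial of degree $k$ in $u_0$. The uniform convergence thus also shows that, for $t>0$ and $s\ge\bc$, the map $u_0\mapsto u(t)\in\dot H^s$ is holomorphic on a small ball of $\dot H^\bc$.

\begin{proof}[\bf Proof of Theorem \ref{thm:range}]
We use the exponents $\gamma_i,e_i$ and the form $\mathcal T$ of \eqref{exps}--\eqref{tri}. Since \eqref{range} fails, $e_i\le0$ for some $i$. Then $|\xi|^{\gamma_i-\bc}$ is not square integrable on the unit ball. So there are even functions $0\le\widehat f\in C_c^\infty(\{0<|\xi|<1\})$ with $\|f\|_\bc=1$ and with $J=\int|\xi|^{\gamma_i}\widehat f$ arbitrarily large.

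Fix an even $0\le\widehat g\in C_c^\infty(\R^d\setminus\{0\})$ equal to one on $1\le|\xi|\le4$, and let $u_0=\eps(f+g)$. Keeping $f$ in the $i$th slot of $\mathcal T$ and $g$ in the other two, we get
\[
D:=(B(u_0,u_0),u_0)_\bc-\|u_0\|^2_{\bc+\vt}\ge c\eps^3J-C\eps^2>0
\]
for $J$ large. By positivity of the $\widehat U_k$,
\[
(u(t),u_0)_\bc\ge(U_1(t)+U_2(t),u_0)_\bc=\|u_0\|_\bc^2+tD+o(t).
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Complex wave packets}
The proof of optimality has two stages. We first construct complex solutions which nearly saturate Theorem \ref{thm:main}, and then we pass to real ones. Both stages use the following fact, proved as Lemma \ref{lem:pot}. Let $\DD=\{z\in\mathbb C:|z|<2\}$. If $\psi\ge0$ is plurisuperharmonic on $\DD^m$, then
\begin{equation}\label{harnack}
\int_{[0,1]^m}\psi(x)\,dx\le C^m\psi(z)\qquad\text{whenever }\max_j|z_j|\le1 .
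\end{equation}
Recall that $-\log\|f\|$ is plurisuperharmonic when $f$ is holomorphic with values in a Hilbert space.

Some of the ingredients have precedents. Complex Navier--Stokes solutions with spectrum near a ray were studied by Li and Sinai \cite{LS}. The restriction to an axis of symmetry goes back to \cite{PJ,EE}; see \cite{CC} for the quasi-geostrophic equation. Potential theory in a parameter was used by P\'erez-Marco \cite{PM} to prove generic divergence of formal series.

\begin{lemma}\label{lem:packet}
Consider one of the models {\rm(a)--(d)}, and let $\tau\ge2$. For each $k\ge1$ there is a complex datum $\phi$, with $\|\phi\|_\bc=1$ and spectrum in $\{\xi_d\ge1,\ |\xi|\le2\}$, such that
\begin{equation}\label{packet}
\|U_k[\phi](\tau)\|_\bc\ge(\tau^{-C}e^{-\tau})^k .
\end{equation}
There is also one such $\phi$ for which \eqref{packet} holds for infinitely many $k$. The constant $C$ is independent of $k$ and $\tau$.
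\end{lemma}

Note that $U_k[\phi]$ has its spectrum in $\{k\le|\xi|\le2k\}$.

\begin{proof}
Define $G_0$ on $\R$ by $\widehat G_0=\tau\mathbf 1_{[1,1+1/\tau]}$. For Burgers' equation, the datum $iG_0$ gives $\widehat U_k=ig_k$, with $g_k$ as in Lemma \ref{lem:1d} and $m(p,q)=p+q$. After Cauchy--Schwarz and normalization, \eqref{packet} holds for all $k$. From now on let $d\ge2$.

\smallskip\noindent
\emph{Step 1: slow transverse variables.} Write $x=(x',z)$ and $y=\sqrt\lambda\,x'$, with $0<\lambda\le1$. Let $(\zeta,\xi)\in\R^{d-1}\times\R$ be dual to $(y,z)$, and let $Q_\lambda=\lambda|\zeta|^2+\xi^2$. We identify multipliers with their symbols. Fix a radial function $\chi_0(y)$ with $\widehat\chi_0\in C_c^\infty(\{|\zeta|<1\})$ and $\chi_0(0)=1$, and put $\chi=y_1\chi_0$. For each model we define a new unknown $V(t,y,z)$, its datum, and a trace $G(t,z)$.

For Navier--Stokes, let $u=(\lambda^{-1/2}V^1,\dots,\lambda^{-1/2}V^{d-1},V^d)$. Then $V$ is divergence free in $(y,z)$, and we have
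\begin{gather*}
V_t+Q_\lambda^\vt V=-\mathbb P_\lambda(V\cdot\nabla V),\qquad
\mathbb P_\lambda F=F-\frac{(\zeta,\xi)\cdot F}{Q_\lambda}\,(\lambda\zeta,\xi),\\
V(0):=(\chi G_0,0,\dots,0,-\partial_{y_1}\chi\,\partial_z^{-1}G_0),\qquad G:=\partial_{y_1}V^1|_{y=0}.
\end{gather*}
For the quasi-geostrophic equation, let $u=\lambda^{-1/2}V$ and $\Psi=Q_\lambda^{-1/2}V$. Then
\[
V_t+Q_\lambda^\vt V=\Psi_zV_y-\Psi_yV_z,\qquad V(0):=i\chi G_0,\qquad G:=-iV_y|_{y=0}.
\]
For Keller--Segel, let $u=V$ and $\Psi=-Q_\lambda^{-1}V$. Then
\[
V_t+Q_\lambda^\vt V=\lambda\nabla_y\cdot(V\nabla_y\Psi)+(V\Psi_z)_z,\qquad V(0):=\chi_0G_0,\qquad G:=V|_{y=0}.
\]

In each case the $k$th Picard term $V_k$ has its spectrum in
\[
\Sigma_k=\{|\zeta|\le k\le\xi\le3k/2\}.
\]
On this set $|Q_\lambda/\xi^2-1|\le|\lambda|$. So the recursion for $V_k$ makes sense for \emph{complex} $|\lambda|<1/2$ and is holomorphic in $\lambda$. The symbol of the nonlinearity is bounded by $C(i+j)$ on $\Sigma_i\times\Sigma_j$. Let $G_k$ be the trace of $V_k$, and define the holomorphic function $F_k(\lambda)=G_k(\tau,0)$. Then
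\begin{equation}\label{FV}
|F_k(\lambda)|\le k\|\widehat V_k(\tau)\|_{L^1}.
\end{equation}

\smallskip\noindent
\emph{Step 2: a lower bound at $\lambda=0$.} The identities in this step are understood order by order in the Picard series, whose terms are smooth in space.

For Navier--Stokes, $\mathbb P_0$ leaves the first $d-1$ components unchanged. By induction, $V^2,\dots,V^{d-1}$ vanish, $V^1$ is odd in $y_1$, and $V^d=-\partial_z^{-1}\partial_{y_1}V^1$ is even in $y_1$. Differentiating the equation for $V^1$ in $y_1$ at $y=0$ gives the closed equation
\begin{equation}\label{axis}
G_t+|\partial_z|^\kappa G=(\partial_z^{-1}G)G_z-G^2 .
\end{equation}
For the quasi-geostrophic equation, $V$ is odd in $y$, and $\Psi=i\partial_z^{-1}V$ because $\xi>0$ on the spectrum. Differentiating at $y=0$ gives \eqref{axis} again.

The Picard terms depend only on the symmetric part of the bilinear symbol. For \eqref{axis} it is
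\[
m(p,q)=\frac12\Big(\frac qp+\frac pq\Big)-1=\frac{(p-q)^2}{2pq}\ge\frac{(p-q)^2}{(p+q)^2}.
\]
For Keller--Segel, the trace solves $G_t+|\partial_z|^\kappa G=(G\,\partial_z^{-1}G)_z$, with symmetrized symbol $(p+q)^2/(2pq)\ge1$. In all three cases Lemma \ref{lem:1d} applies with $g_k=\widehat G_k$, and
\begin{equation}\label{F0}
F_k(0)\ge(\tau^{-C}e^{-\tau})^k .
\end{equation}

\smallskip\noindent
\emph{Step 3: an upper bound for complex $\lambda$.} Let $\omega=1-1/\tau$ and $\lambda_0=c/\tau$. If $c$ is small, then $\Re Q_\lambda^\vt\ge\omega k^\kappa$ on $\Sigma_k$ for $|\lambda|<2\lambda_0$. The numbers $M_k=\sup_te^{k\omega t}\|\widehat V_k(t)\|_{L^1}$ satisfy $M_1\le C$ and, since $\kappa>1$,
\[
M_k\le\frac{Ck}{\omega(k^\kappa-k)}\sum_{i+j=k}M_iM_j\le C\sum_{i+j=k}M_iM_j,\qquad k\ge2 .
\]
By \eqref{catalan} and \eqref{FV}, $|F_k(\lambda)|\le(C_2e^{-\tau})^k$ for $|\lambda|<2\lambda_0$.

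\smallskip\noindent
\emph{Step 4: return to $\lambda>0$.} The functions
\[
\psi_k(s)=\frac1k\log\frac{(C_2e^{-\tau})^k}{|F_k(\lambda_0s)|},\qquad s\in\DD,
\]
are nonnegative and superharmonic, and $\psi_k(0)\le C\log\tau$ by \eqref{F0}. Hence \eqref{harnack} gives $\int_{1/2}^1\psi_k\le C\log\tau$. For each $k$ there is therefore $\lambda\in[\lambda_0/2,\lambda_0]$ with $|F_k(\lambda)|\ge(\tau^{-C}e^{-\tau})^k$. By Fatou's lemma, a single $\lambda$ works for infinitely many $k$.

Undo the change of variables for such a $\lambda$. The datum has $\dot H^\bc$ norm at most $\tau^C$, and \eqref{FV} gives
\[
|F_k(\lambda)|\le Ck^{1+d/2}\|V_k(\tau)\|_0\le Ck^{1+d/2}\|U_k(\tau)\|_0\le C^k\|U_k(\tau)\|_\bc .
\]
Normalizing the datum proves \eqref{packet}.
\end{proof}

Given a small $\eps$ and $t>0$, set $\tau=L/(\kappa-1)$ and $N=(\tau/t)^{1/\kappa}$. With $\phi$ as in the last assertion of Lemma \ref{lem:packet}, define
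\[
\phi_{\eps,t}(x)=\eps N^{d/2-\bc}\phi(Nx).
\]
This packet has $\dot H^\bc$ norm $\eps$, and $U_k[\phi_{\eps,t}]$ has its spectrum in $\{kN\le|\xi|\le2kN\}$. By scaling, for infinitely many $k$,
\begin{equation}\label{scaled}
\|U_k[\phi_{\eps,t}](t)\|_\bc\ge e^{-kN\varrho^+(t,\eps)},
\end{equation}
where
\[
\varrho^+(t,\eps):=\frac{L+\tau+C\log\tau}N=\big(1+O(\eta)\big)\varrho(t,\eps).
\]

\subsection{From complex to real solutions}
The next lemma is a Harnack inequality for the radius of analyticity.

\begin{lemma}\label{lem:rad}
Let $z\mapsto f_z$ be holomorphic from $\DD^3$ to $\dot H^\bc$, with $M=\sup_z\|e^{r\Lambda}f_z\|_\bc<\infty$ for some $r\ge0$. Suppose that, for $|a|=1$, $f_{(0,a,ia)}$ is the value at time $t$ of the solution with datum $a\phi_{\eps,t}$. Then
\[
\int_{[0,1]^3}(\rad f_x-r)\,dx\le C\big(\varrho^+(t,\eps)-r\big).
\]
\end{lemma}

\begin{proof}
Let $\Pi_k$ be the projection onto $\{|\xi|\ge kN\}$. The functions
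\[
\psi_k(z)=\frac1{kN}\log\frac M{\|\Pi_kf_z\|_\bc}-r
\]
are nonnegative and plurisuperharmonic. By the root test, $\liminf_k\psi_k(z)=\rad f_z-r$. The mean of $a^{-k}\Pi_kf_{(0,a,ia)}$ over the unit circle is $U_k[\phi_{\eps,t}](t)$. So for each $k$ in \eqref{scaled} there is $a_k$ of modulus one with
\[
\psi_k(0,a_k,ia_k)\le\varrho^+(t,\eps)-r+\frac{\log M}{kN}.
\]
Apply \eqref{harnack} and Fatou's lemma along these $k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}]
Put $P_n=(n/2e)^n\Gamma_n(\eps)$. Letting the amplitude of the data tend to zero and using the sharpness of \eqref{linear}, we always have $c_n(\eps)\ge(n/2e)^n$. Together with \eqref{decay}, this proves (i) when $\kappa\le1$.

Let $\kappa>1$. Comparing a maximizer $k$ for $\Gamma_n(\delta)$ with its neighbors gives
\begin{equation}\label{kmax}
k-1\le\frac{(\kappa-1)n}{2\log(1/\delta)}\le k+1 .
\end{equation}
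Take $\mu=1-1/L$ and $\delta'=4C_0L\eps$. With $k$ a maximizer for $\Gamma_n(\delta')$, we get
\begin{equation}\label{gammacomp}
\Gamma_n(\delta')\le(\delta'/\eps)^{2(k-1)}\Gamma_n(\eps)\le e^{Cn\eta}\Gamma_n(\eps).
\end{equation}
So \eqref{decay} gives, for all complex data with $\|u_0\|_\bc\le4\eps$,
\begin{equation}\label{upper}
t^n\|u(t)\|^2_{\bc+n\vt}\le e^{Cn\eta}P_n\|u_0\|_\bc^2 .
\end{equation}
This contains the upper bound in (i).

For the lower bound, let $k$ be a maximizer for $\Gamma_n(\eps)$. The case $k=1$ was settled above. If $k\ge2$, put $\tau=n/(2k)$. By \eqref{kmax}, $\frac12L\le(\kappa-1)\tau\le\frac32L$. Hence $\tau\ge2$ and $1\le k\log\tau\le Cn\eta$.

Take $\phi$ from Lemma \ref{lem:packet} for this $k$ and $\tau$. For $z\in\DD^2$, let $u_z$ have datum $\eps(z_1\Re\phi+z_2\Im\phi)$, and set
\[
\psi(z)=\log\frac{16\eps^2e^{Cn\eta}P_n}{\tau^n\|u_z(\tau)\|^2_{\bc+n\vt}} .
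\]
This function is plurisuperharmonic, and it is nonnegative by \eqref{upper}. The datum of $u_{(a,ia)}$ is $a\eps\phi$. By Cauchy's inequality and \eqref{packet}, for some $|a|=1$,
\[
\tau^n\|u_{(a,ia)}(\tau)\|^2_{\bc+n\vt}\ge\tau^n\eps^{2k}k^{\kappa n}\tau^{-2Ck}e^{-2k\tau}=\eps^2P_n\tau^{-2Ck}.
\]
Thus $\psi(a,ia)\le Cn\eta$. By \eqref{harnack}, $\psi(x)\le Cn\eta$ at some $x\in(0,\frac12]^2$. The datum of $u_x$ is real, of norm at most $\eps$. Hence $c_n(\eps)\ge e^{-Cn\eta}P_n$, which proves (i).

In (ii), monotonicity implies $\widetilde\alpha_n\le1/c_n(\eps)$. Now use (i), \eqref{gammacomp} and $n!\le e\sqrt n\,(n/e)^n$.

For (iii), let $r=\varrho(\mu t,\delta')=(1+O(\eta))\varrho(t,\eps)$. By \eqref{gevrey}, $\|e^{r\Lambda}u(t)\|_\bc$ is bounded over all complex data of norm at most $4\eps$. This gives the lower bound. Let $f_{(z_0,z_1,z_2)}$ be the value at time $t$ of the solution with datum $z_1\Re\phi_{\eps/2,t}+z_2\Im\phi_{\eps/2,t}$. Lemma \ref{lem:rad} yields $x\in[0,1]^3$ with $\rad f_x\le(1+C\eta)\varrho(t,\eps)$. The corresponding datum is real, has compact spectrum, and has norm at most $\eps$.
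\end{proof}

\subsection{Superposition of packets}
We now consider \eqref{NS}. Here $\kappa=2$, $\bc=\frac12$, $N=\sqrt{L/t}$, and $\varrho^+(t,\eps)\sim2\sqrt{tL}$ as $\eps\to0$. We use the product estimate \cite{BCD}
\begin{equation}\label{product}
\|B(u,v)\|_{-1/2}\le C\|u\|_1\|v\|_1,
\end{equation}
which holds for $\bar B$ as well. Together with the energy estimate for the heat equation, it shows that the Duhamel term is a bounded bilinear map from $L^4(0,t_*;\dot H^1)$ to $L^4(0,t_*;\dot H^1)\cap C([0,t_*];\dot H^{1/2})$, uniformly in $t_*$. In particular mild solutions, real or complex, are unique in $L^4(0,t_*;\dot H^1)$.

To obtain one solution which is extremal along a sequence of times, we superpose packets $\phi_j=\phi_{\eps_j,t_j}$, $j\ge j_0$, with random amplitudes. Let $Z=(z_0,(z_j,z_j')_{j\ge j_0})$ denote a sequence with entries in $\DD$.

\begin{lemma}\label{lem:glue}
Let $u_Z$ be a family of solutions such that, for all large $j$:
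\begin{itemize}
\item[(1)] $u_Z(t_j)\in\dot H^{1/2}$ is holomorphic in $Z$ on finite-dimensional linear slices, and is continuous for coordinatewise convergence of $Z$;
\item[(2)] $\sup_Z\|e^{r_j\Lambda}u_Z(t_j)\|_{1/2}<\infty$ for some $r_j\ge0$;
\item[(3)] $u_Z(0)=a\phi_j$ if $(z_j,z_j')=(a,ia)$, $|a|=1$, and all other entries vanish.
\end{itemize}
Assume that $\varrho^+(t_j,\eps_j)-r_j=o(\ell_j)$ for some $\ell_j>0$. Then there are real sequences $Z$, with $z_0$ arbitrarily close to $1$, such that
\[
\liminf_{j\to\infty}\,\big(\rad u_Z(t_j)-r_j\big)/\ell_j=0 .
\]
\end{lemma}

\begin{proof}
Take $Z=s\cdot(1,(x_j,x_j')_j)$, where $s\in[\frac12,1]$ and $x_j,x_j'\in[0,1]$ are independent and uniformly distributed. Fix a large $j$ and condition on all $x_l,x_l'$ with $l\ne j$. Then $Z$ is a linear function of $(s,sx_j,sx_j')$, and this triple has density at most $8$ on $[0,1]^3$. Extend the linear function to $\DD^3$ and apply Lemma \ref{lem:rad}. We obtain
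\[
\mathbb E\big(\rad u_Z(t_j)-r_j\big)\le C\big(\varrho^+(t_j,\eps_j)-r_j\big)=o(\ell_j).
\]
These random variables are nonnegative, so by Fatou's lemma the conclusion holds almost surely.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:NS}]
In view of \eqref{HS1} and \eqref{HS3}, only upper bounds are needed.

\smallskip\noindent
\emph{Part (i).} Let $b=\gamma-\frac12$, $t_j=e^{-j}$ and $\eps_j=t_j^{b/2}j^{-b/2-2}$. Then
\[
\|\phi_j\|_{H^\gamma}\le C\eps_jN_j^b\le Cj^{-2},\qquad\varrho^+(t_j,\eps_j)\sim\ell_j:=\sqrt{2bt_j|\log t_j|}.
\]
Given a real divergence free $v\in H^\gamma$, let $u_Z$ have the datum
\begin{equation}\label{datum}
z_0v+\sum_{j\ge j_0}(z_j\Re\phi_j+z_j'\Im\phi_j).
\end{equation}
These data form a bounded subset of $H^\gamma$. To verify (1) and (2), we need a version of \eqref{HS1} which is uniform over complex data.

Fix $0<b'<b$ and $0<\mu<1$, and define $w$ by
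\[
\log w(t,r)=r\inf_{0<y\le r}\Big(\frac{b'\log(1+y)}y+\mu ty\Big).
\]
The substitution $y=r/k$, with real $k\ge1$, shows that $w$ is non-decreasing in $r$. Since $r^{-1}\log w$ is non-increasing, $\log w$ is subadditive in $r$. Thus $w$ is $(1,\mu)$-admissible, and $w(0,r)=(1+r)^{b'}$. For small $t$,
\[
\log w(t,r)\ge r\sqrt{2b'\mu t|\log t|}.
\]
Indeed, for $y\ge t^{-1/2}$ this follows from the arithmetic-geometric mean inequality. For $y\le t^{-1/2}$, the first term alone is at least $\frac{b'}2\sqrt t\,|\log t|$.

The data in \eqref{majeq} are now bounded in $H^{1/2+b-b'}$. So their free evolutions tend to zero in $L^4(0,t_*;\dot H^1)$ as $t_*\to0$, uniformly in $Z$. By \eqref{product} and \eqref{catalan}, $\sum W_k$ converges geometrically in $C([0,t_*];\dot H^{1/2})$ for some $t_*$ independent of $Z$. By \eqref{maj}, conditions (1) and (2) hold for large $j$ with $r_j=\sqrt{2b'\mu t_j|\log t_j|}$.

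Letting $b'\to b$ and $\mu\to1$ slowly with $j$, we can take $r_j\sim\ell_j$. Lemma \ref{lem:glue} then gives real data \eqref{datum} with equality in \eqref{HS1}. They are arbitrarily close to $v$ in $H^\gamma$ when $j_0$ is large and $z_0$ is close to $1$.

\smallskip\noindent
\emph{Part (ii).} Let $\eps_j=2^{-j}$, and choose $t_j\to0$ with $t_j\le1$ and $h(t_j)\ge j$. Use \eqref{datum} with $v=0$ and $j_0$ large. These data are small in $H^{1/2}$, so (1)--(3) hold with $r_j=0$. Since $\varrho^+(t_j,\eps_j)\le C\sqrt{jt_j}$, Lemma \ref{lem:glue} applies with $\ell_j=h(t_j)\sqrt{t_j}$.

\smallskip\noindent
\emph{Part (iii).} Interactions between packets create low frequencies, which may decay too slowly. We cancel them by correcting the datum, using a Lyapunov--Perron construction (compare \cite{GW}).

Write $\langle t\rangle=1+t$. Let $Y$ be the space of divergence free $u\in C([0,\infty);H^1)$ with finite norm
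\[
\|u\|_Y=\sup_{t\ge0}\ \max_{m=0,1}\ \langle t\rangle^{(\sigma+m)/2}\|u(t)\|_m .
\]
With $s_\xi=\max\{|\xi|^{-2}-1,0\}$, define
\[
\widehat{\mathcal D(u,v)}(t,\xi)=\int_{s_\xi}^te^{-(t-s)|\xi|^2}\widehat{B(u,v)}(s,\xi)\,ds .
\]
This differs from the Duhamel term by a solution of the heat equation. In the domain of integration, $|\xi|^2\le1/\langle s\rangle$ if $s>t$, and $|\xi|^2\ge1/\langle s\rangle$ if $s<t$. So for $\|u\|_Y=\|v\|_Y=1$ and $m=0,1$, \eqref{product} gives
\begin{align*}
\|\mathcal D(u,v)(t)\|_m&\le C\int_t^\infty\langle s\rangle^{-\frac m2-\frac14-\sigma-1}ds
+C\int_0^t(t-s)^{-\frac m2-\frac14}e^{-\frac{t-s}{2\langle s\rangle}}\langle s\rangle^{-\sigma-1}ds\\
&\le C\langle t\rangle^{-\sigma-\frac m2-\frac14}.
\end{align*}
Here we used $e^{-(t-s)/(2\langle s\rangle)}\le C(\langle s\rangle/\langle t\rangle)^{\sigma+1}$. Thus $\mathcal D$ is bounded on $Y$.

For small $F\in Y$, the equation $u=F+\mathcal D(u,u)$ therefore has a unique small solution $u=\mathcal S(F)$. The map $\mathcal S$ is holomorphic and preserves real functions. If $F$ solves the heat equation, then $\mathcal S(F)$ solves \eqref{NS}.

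Let $b=\sigma+\frac12$, $t_j=e^j$ and $\eps_j=t_j^{-b/2}j^{-2}$. For large $j$ we have $t_j^{-1/2}\le N_j\le1$, and
\[
\varrho^+(t_j,\eps_j)\sim\ell_j:=\sqrt{2bt_j\log t_j}.
\]
For $|a|\le3$, the solution $u_{j,a}$ with datum $a\phi_j$ has its spectrum in $\{|\xi|\ge N_j\}$. For every $n$,
\[
\|u_{j,a}(t)\|_m\le C_n\eps_jN_j^{m-1/2}(1+N_j^2t)^{-n},\qquad m=0,1 .
\]
When $N_j^2t\ge1$, this follows from \eqref{decay}. When $N_j^2t\le1$, it follows from Lemma \ref{lem:w} with $w=(1+r/N_j)^{1/2}$. Hence $\|u_{j,a}\|_Y\le C\eps_jN_j^{-b}\le Cj^{-2}$. By Cauchy's inequalities, $a\mapsto u_{j,a}\in Y$ is holomorphic on $\DD$.

The function $f_j(a)=u_{j,a}-\mathcal D(u_{j,a},u_{j,a})$ solves the heat equation and is $O(j^{-2})$ in $Y$. It satisfies $f_j(0)=0$ and $\mathcal S(f_j(a))=u_{j,a}$. For $j_0$ large, define
\[
u_Z=\mathcal S\bigg(\sum_{j\ge j_0}\Big[f_j\Big(\frac{z_j-iz_j'}2\Big)+\overline{f_j\Big(\frac{\bar z_j-i\bar z_j'}2\Big)}\,\Big]\bigg).
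\]
This family satisfies (1) and (3), and it is real for real $Z$. It is bounded in $Y$, so $\|u_Z(s)\|_{1/2}\le Cs^{-b/2}$.

Apply \eqref{gevrey} starting from time $t_j/j$, with $\mu=1-1/j$ and $\delta=Cj(t_j/j)^{-b/2}$. This gives (2) with $r_j\sim\ell_j$. Lemma \ref{lem:glue} now produces a real solution in $Y$ with equality in \eqref{HS3}. Replacing $u(t)$ by $u(t+1)$ puts the datum in every $H^s$, by \eqref{decay}.
\end{proof}

\section{Appendix}

Set
\begin{equation}\label{exps}
(\gamma_1,\gamma_2,\gamma_3)=(\beta_S,\ \beta_T,\ 2\bc+\beta_R),\qquad e_i=\gamma_i+\frac d2-\bc .
\end{equation}
Explicitly,
\[
e_1=\kappa-\beta_R-\beta_T,\qquad e_2=\kappa-\beta_R-\beta_S,\qquad e_3=2\beta_R+\beta_S+\beta_T+d-\kappa .
\]
So \eqref{range} says exactly that all the $e_i$ are positive. Both $|(B(f_1,f_2),f_3)_\bc|$ and $|(\bar B(f_1,f_2),f_3)_\bc|$ are at most $C_B\mathcal T(f_1,f_2,f_3)$, where
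\begin{equation}\label{tri}
\mathcal T(f_1,f_2,f_3)=\iint\prod_{i=1}^3|\xi_i|^{\gamma_i}|\widehat f_i(\xi_i)|\,d\xi_1d\xi_2,\qquad\xi_3=\xi_1+\xi_2 .
\end{equation}

\begin{lemma}\label{lem:bil}
Assume \eqref{range}, let $0<\nu\le1$, and put
\[
\|f\|_X=\sup_{t\ge0}\|f(t)\|_\bc+\nu^{1/2}\|f\|_{L^2(\R_+;\dot H^{\bc+\vt})}.
\]
The following hold with $C$ independent of $\nu$, for $\bar B$ and likewise for $B$.
\begin{itemize}
\item[(i)] $|(\bar B(f,f),f)_\bc|\le C\|f\|_\bc\|f\|^2_{\bc+\vt}$.
\item[(ii)] The Duhamel term of \eqref{majeq} is a bilinear map on $X$ of norm at most $C/\nu$, and
\[
\|W_k\|_X\le C\|W(0)\|_\bc\big(C\|W(0)\|_\bc/\nu\big)^{k-1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\{i,j,l\}=\{1,2,3\}$, and let $\mathcal T_i$ be the part of \eqref{tri} where $|\xi_i|$ is the smallest of the three frequencies. There $|\xi_j|/|\xi_l|\in[\frac12,2]$. Decompose into the shells $2^n\le|\xi_j|<2^{n+1}$, $n\in\mathbb Z$. Since $e_i>0$,
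\[
\int_{|\xi_i|\le2^{n+1}}|\xi_i|^{\gamma_i}|\widehat f_i|\,d\xi_i\le C2^{ne_i}\|f_i\|_\bc .
\]
Also $e_i+\gamma_j+\gamma_l=2(\bc+\vt)$. Apply Cauchy--Schwarz in $\xi_j$ for fixed $\xi_i$, integrate in $\xi_i$, and apply Cauchy--Schwarz in $n$. This gives
\[
\mathcal T_i\le C\|f_i\|_\bc\|f_j\|_{\bc+\vt}\|f_l\|_{\bc+\vt},
\]
which proves (i).

By duality, the same splitting gives $\bar B(f,g)=F'+F''$, with
\begin{align*}
\|F'\|_{\bc-\vt}&\le C\big(\|f\|_\bc\|g\|_{\bc+\vt}+\|f\|_{\bc+\vt}\|g\|_\bc\big),\\
\|F''\|_\bc&\le C\|f\|_{\bc+\vt}\|g\|_{\bc+\vt}.
\end{align*}
The energy estimate for $v_t+\nu\Lambda^\kappa v=F'+F''$ reads
\[
\|v\|_X\le C\big(\|v(0)\|_\bc+\nu^{-1/2}\|F'\|_{L^2\dot H^{\bc-\vt}}+\|F''\|_{L^1\dot H^\bc}\big).
\]
The last two terms are at most $C\nu^{-1}\|f\|_X\|g\|_X$. Together with \eqref{catalan}, this proves (ii).
\end{proof}

\begin{lemma}\label{lem:pot}
Inequality \eqref{harnack} holds with an absolute constant $C$.
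\end{lemma}

\begin{proof}
It suffices to treat $m=1$ and then apply the result in one variable at a time. We may assume $\psi\not\equiv\infty$. By the Riesz decomposition theorem \cite{Ra}, a nonnegative superharmonic function on $\DD$ has the form
\[
\psi=H+\int\mathcal G(\cdot,\zeta)\,d\pi(\zeta),
\]
where $H\ge0$ is harmonic, $\mathcal G$ is the Green function of $\DD$, and $\pi$ is a positive measure. So it is enough to check \eqref{harnack} for $H$, and for $\mathcal G(\cdot,\zeta)$ uniformly in $\zeta$.

Harnack's inequality in the disc of radius $3/2$ covers $H$ and the case $|\zeta|\ge3/2$. If $|\zeta|<3/2$, then $\int_0^1\mathcal G(x,\zeta)\,dx\le C$, while $\mathcal G(z,\zeta)\ge c$ for $|z|\le1$.
\end{proof}

\end{document}
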